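\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\IL}{\mathsf{IL}}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}

\title[A short proof of the intuitionistic Lindstr\"om theorem]{A short proof of the Lindstr\"om theorem for intuitionistic propositional logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badia and Olkhovikov proved that no proper extension of intuitionistic propositional logic combines compactness, the Tarski union property and invariance under asimulations. We give a shorter proof, in which the required elementary chain is written down explicitly inside a countable power of a single model. It needs no unravelling, no embedding lemma and no iterated extension of models.

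\bigskip

\emph{Math subject classification:} 03C95, 03B55.
\end{abstract}

\maketitle

\section{Introduction}

Lindstr\"om \cite{lin} showed that first-order logic cannot be strengthened without losing either compactness or the L\"owenheim--Skolem property. Similar theorems have since been found for weaker languages, with invariance under a suitable relation between models in place of the second property. For basic modal logic they are due to de Rijke \cite{rijke} and van Benthem \cite{vanB}. Otto and Piro \cite{op} handled the global modality by adding the Tarski union property to the hypotheses, and Enqvist \cite{enqvist} used that property for classes of frames defined by strict Horn conditions; see \cite{otto} for a recent account. Building on this work, Badia and Olkhovikov \cite{bo} characterized intuitionistic propositional logic by compactness, the Tarski union property and invariance under \emph{asimulations}, a notion that comes from \cite{o} and, in another form, from \cite{kurto}.

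The hard part of their proof is to realize every satisfiable theory of the abstract logic in a saturated model. They unravel a model into a tree, name its nodes and its finitely satisfiable theories by new letters, and apply compactness. The resulting model is unravelled in turn. A simulation between the two trees is refined to a homomorphism, which is then shown to be an elementary embedding. All of this is repeated $\omega$ times, with new letters at each stage. Unravelling is also used in the later theorems for bi-intuitionistic logic \cite{ob}, intuitionistic first-order logic \cite{obz} and Heyting-valued modal logic \cite{das}, and we know of no earlier proof of the theorem of \cite{bo} that avoids it.

Our aim is to prove the same theorem with two observations in place of this construction. First, if the new letters name complete theories rather than worlds, then one application of compactness yields a model $\cM$ with a saturated \emph{subset}. Second, from such a subset one can directly define a chain of submodels of $\cM^\omega$ whose union is saturated. The chain is elementary because the $n$-th projection is a bounded morphism from its $n$-th member to $\cM$.

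The remaining ingredients are not new. The route through saturated models is that of \cite{op,bo}. The pairs of new letters in Proposition~\ref{P:subset}, and the shape of the formulas governing them, are adapted from the proof of \cite[Proposition~2]{bo}; working with all complete theories at once is the idea of the canonical model. The chain in Proposition~\ref{P:model} was suggested by the familiar fact that a retract of an object is a direct limit of copies of that object, and its valuation is that of a reduced power. The last two steps are the usual Hennessy--Milner and compactness arguments (cf.\ \cite[Chapter~2]{BdRV} and \cite[Lemma~3, Proposition~1]{bo}). We prove everything that we use.

Sections~\ref{S:Prel} and~\ref{S:Abstract} recall the definitions and state the theorem. Section~\ref{S:Proof} contains the proof, and Section~\ref{S:Concl} adds some closing remarks.

\section{Preliminaries}\label{S:Prel}

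A \emph{vocabulary} $\Theta$ is a set of propositional letters, of any size, and $IL(\Theta)$ is the set of formulas built from $\Theta$ with $\bot,\top,\wedge,\vee,\to$. We put $\bigwedge\varnothing=\top$ and $\bigvee\varnothing=\bot$.

A \emph{$\Theta$-model} $\cM=\langle W,R,V\rangle$ consists of a non-empty set $W$ of worlds, a pre-order $R$ on $W$, and an upward closed set $V(p)\subseteq W$ for each $p\in\Theta$. Likewise we write $\cN=\langle U,S,Y\rangle$, and subscripts pass from a model to its components. If $w\mathrel{R}v$, then $v$ is a \emph{successor} of $w$. A \emph{pointed} model is a pair $(\cM,w)$ with $w\in W$. A letter $p$ is true at the worlds in $V(p)$, the connectives $\bot,\top,\wedge,\vee$ are evaluated classically at each world, and $\phi\to\psi$ is true at $w$ iff $\psi$ is true at every successor of $w$ where $\phi$ is true. A \emph{submodel} is obtained by restricting $R$ and $V$ to any non-empty subset of $W$. Unions of chains of submodels are formed componentwise.

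\begin{definition}
Let $(\cM_1,w_1)$ and $(\cM_2,w_2)$ be pointed $\Theta$-models. An \emph{asimulation} from the first to the second is a relation $A\subseteq(W_1\times W_2)\cup(W_2\times W_1)$ with $w_1\mathrel{A}w_2$ such that, whenever $\{i,j\}=\{1,2\}$, $v\in W_i$, $s\in W_j$ and $v\mathrel{A}s$:
\begin{itemize}
\item (atom) every letter true at $v$ is true at $s$;
\item (back) if $s\mathrel{R_j}t$, then some $u\in W_i$ satisfies $v\mathrel{R_i}u$, $u\mathrel{A}t$ and $t\mathrel{A}u$.
\end{itemize}
\end{definition}

We need this notion only for disjoint $W_1$ and $W_2$, and we tacitly pass to isomorphic copies to make them so.

\begin{definition}
A \emph{bounded morphism} between $\Theta$-models $\cN$ and $\cM$ is an order-preserving map $f\colon U\to W$ such that, for every $x\in U$, the worlds $x$ and $f(x)$ satisfy the same letters, and every successor of $f(x)$ is the image of a successor of $x$.
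\end{definition}

\section{Abstract intuitionistic logics}\label{S:Abstract}

The definitions in this section are those of \cite{bo}. An \emph{abstract intuitionistic logic} $\cL$ provides, for each vocabulary $\Theta$, a set $L(\Theta)$ of formulas and a satisfaction relation $\models$ between pointed $\Theta$-models and these formulas. Satisfaction is invariant under isomorphisms, and the following conditions hold:
\begin{itemize}
\item (Expansion) If $\Theta\subseteq\Theta'$, then $L(\Theta)\subseteq L(\Theta')$, and each $\phi\in L(\Theta)$ is true at the same worlds in a $\Theta'$-model as in its $\Theta$-reduct.
\item (Occurrence) Each formula $\phi$ has a finite vocabulary $\Theta_\phi$ such that $\phi$ is interpreted in exactly those models whose vocabulary includes $\Theta_\phi$.
\item (Closure) $L(\Theta)$ is closed under $\wedge$, $\vee$ and $\to$, with the meanings given above.
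\end{itemize}
Intuitionistic propositional logic $\IL$ is an example. We write $\cL\trianglelefteq\cL'$ if, for every $\Theta$, each formula in $L(\Theta)$ has the same pointed $\Theta$-models as some formula in $L'(\Theta)$. We write $\cL\equiv\cL'$ if the converse holds too. When $\IL\trianglelefteq\cL$, we regard $IL(\Theta)$ as a subset of $L(\Theta)$.

An \emph{$L(\Theta)$-theory} is a pair $(\Phi,\Psi)$ of subsets of $L(\Theta)$. A world of a $\Theta$-model \emph{satisfies} it if all members of $\Phi$ are true there and all members of $\Psi$ are false. For $\Theta$-models, $\cM\preccurlyeq_\cL\cN$ means that $\cM$ is a submodel of $\cN$ and each world of $\cM$ satisfies the same $L(\Theta)$-formulas in both.

\begin{definition}
An abstract intuitionistic logic $\cL$
\begin{itemize}
\item is \textbf{invariant under asimulations} if every formula true at $(\cM_1,w_1)$ is true at $(\cM_2,w_2)$ whenever there is an asimulation from the former to the latter;
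\item is \textbf{intuitionistically compact} if a theory $(\Phi,\Psi)$ is satisfiable provided that $(\Phi_0,\Psi_0)$ is satisfiable for all finite $\Phi_0\subseteq\Phi$ and $\Psi_0\subseteq\Psi$;
\item has the \textbf{Tarski union property (TUP)} if $\cN_0\preccurlyeq_\cL\cN_1\preccurlyeq_\cL\cdots$ implies $\cN_n\preccurlyeq_\cL\bigcup_{k\in\omega}\cN_k$ for all $n\in\omega$.
\end{itemize}
\end{definition}

Invariance has two standard consequences.

\begin{lemma}\label{L:basic}
Let $\cL$ be invariant under asimulations.
\begin{enumerate}
\item A formula of $\cL$ that is true at a world is true at all its successors.
\item If $f$ is a bounded morphism from $\cN$ to $\cM$, then $(\cN,x)$ and $(\cM,f(x))$ satisfy the same formulas of $\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take two copies of the model, and relate a world $v$ of either copy to a world $s$ of the other iff $v\mathrel{R}s$. This is an asimulation from any world to any of its successors: in (back), let $u$ be the other copy of $t$.

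(2) The pairs $(y,f(y))$ and $(f(y),y)$, for $y\in U$, form an asimulation in both directions. In (back), let $u$ be a successor of $y$ with $f(u)=t$ for a pair of the first kind, and let $u=f(t)$ for a pair of the second.
\end{proof}

Here is the result to be proved.

\begin{theorem}[Badia and Olkhovikov]\label{T:main}
Suppose that an abstract intuitionistic logic $\cL$ with $\IL\trianglelefteq\cL$ is invariant under asimulations, is intuitionistically compact and has TUP. Then $\cL\equiv\IL$.
\end{theorem}

\section{The proof of Theorem \ref{T:main}}\label{S:Proof}

Fix such a logic $\cL$ and a vocabulary $\Theta$. The \emph{type} of a world $w$ in a $\Theta$-model $\cM$ is
$$
\tp_\cM(w)=\{\phi\in L(\Theta)\mid \cM,w\models\phi\}.
$$
Let $C$ be the set of types of all pointed $\Theta$-models; it is a subset of the power set of $L(\Theta)$. The letters $\Gamma$ and $\Delta$ range over $C$.

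Call a set $G\subseteq W$ \emph{saturated} in $\cM$ if, for every $v\in G$ and every type $\Delta\supseteq\tp_\cM(v)$, the world $v$ has a successor $u\in G$ with $\tp_\cM(u)=\Delta$. Call the model $\cM$ saturated if $W$ is saturated in $\cM$.

\begin{proposition}\label{P:subset}
For every type $\Gamma_0$ there are a $\Theta$-model $\cM$, a set $G$ saturated in $\cM$, and a world $w\in G$ with $\tp_\cM(w)=\Gamma_0$.
\end{proposition}

\begin{proof}
Extend $\Theta$ to $\Theta'$ by two new letters $p_\Gamma,q_\Gamma$ for each $\Gamma\in C$. Let $\Xi$ consist of the following formulas, for all $\Gamma\in C$:
\begin{align}
&p_\Gamma\to\phi &&\text{for }\phi\in\Gamma,\tag{a}\\
&\psi\to q_\Gamma &&\text{for }\psi\in L(\Theta)\setminus\Gamma,\tag{b}\\
&(p_\Delta\to q_\Delta)\to q_\Gamma &&\text{for }\Delta\in C\text{ with }\Gamma\subsetneq\Delta.\tag{c}
\end{align}
Say that a world of a $\Theta'$-model is \emph{marked by $\Gamma$} if it satisfies the theory $(\Xi\cup\{p_\Gamma\},\{q_\Gamma\})$.

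We first check that this theory is finitely satisfiable for $\Gamma=\Gamma_0$. Given a finite $\Xi_0\subseteq\Xi$, choose finite sets $D\subseteq C$ and $F\subseteq L(\Theta)$, with $\Gamma_0\in D$, such that every member of $\Xi_0$ is an instance of (a), (b) or (c) with $\Gamma,\Delta\in D$ and $\phi,\psi\in F$. For $\Gamma\in D$, working downwards from the $\subseteq$-maximal members of $D$, define the $L(\Theta)$-formulas
$$
\alpha_\Gamma=\bigwedge(F\cap\Gamma),\qquad
\beta_\Gamma=\bigvee(F\setminus\Gamma)\vee\bigvee\{\alpha_\Delta\to\beta_\Delta\mid\Delta\in D,\ \Gamma\subsetneq\Delta\}.
$$
Clearly $\alpha_\Gamma\in\Gamma$. Also $\beta_\Gamma\notin\Gamma$, by downward induction. Indeed, if $\Gamma\subsetneq\Delta\in D$, then $\alpha_\Delta\in\Delta$ and $\beta_\Delta\notin\Delta$, so $\alpha_\Delta\to\beta_\Delta$ is not in $\Delta$ and hence not in $\Gamma$. Thus no disjunct of $\beta_\Gamma$ is in $\Gamma$.

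Take a pointed $\Theta$-model $(\cN,u)$ of type $\Gamma_0$. For $\Gamma\in D$, make $p_\Gamma$ true exactly where $\alpha_\Gamma$ is true, and $q_\Gamma$ exactly where $\beta_\Gamma$ is true. Make the other new letters false everywhere. The result is a $\Theta'$-model by Lemma~\ref{L:basic}(1), and by Expansion the $L(\Theta)$-formulas keep their truth values. So $p_{\Gamma_0}$ is true at $u$ and $q_{\Gamma_0}$ is false there. Each member of $\Xi_0$ now says either that some $\alpha_\Gamma$ implies one of its conjuncts or that some $\beta_\Gamma$ follows from one of its disjuncts. Hence $u$ satisfies $(\Xi_0\cup\{p_{\Gamma_0}\},\{q_{\Gamma_0}\})$.

By compactness, some $\Theta'$-model has a world $w$ marked by $\Gamma_0$. Let $G$ be the set of its worlds that are marked by some type, and let $\cM$ be its $\Theta$-reduct. Suppose that $v$ is marked by $\Gamma$. Then $\tp_\cM(v)=\Gamma$ by (a) and (b); in particular, $\tp_\cM(w)=\Gamma_0$. If $\Gamma\subsetneq\Delta$, then $p_\Delta\to q_\Delta$ is false at $v$ by (c), so some successor of $v$ makes $p_\Delta$ true and $q_\Delta$ false. This successor inherits $\Xi$ from $v$, so it is marked by $\Delta$; it therefore lies in $G$ and has type $\Delta$. For $\Delta=\Gamma$, the world $v$ itself serves. Thus $G$ is saturated in $\cM$.
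\end{proof}

We cannot simply discard the worlds outside $G$, since for all we know this changes the truth values of abstract formulas. Instead we pass to sequences that eventually stay in $G$. This is the only step that uses TUP.

\begin{proposition}\label{P:model}
Every type is the type of a world in a saturated $\Theta$-model.
\end{proposition}

\begin{proof}
Given $\Gamma_0$, take $\cM$, $G$ and $w$ from Proposition~\ref{P:subset}. Turn the set $W^\omega$ of sequences $x=(x_0,x_1,\ldots)$ into a $\Theta$-model: $y$ is a successor of $x$ iff $x_i\mathrel{R}y_i$ for all $i$, and a letter $p$ is true at $x$ iff $x_i\in V(p)$ for all but finitely many $i$. Let $\cN_n$ be the submodel with universe
$$
U_n=\{x\in W^\omega\mid x_i\in G\text{ and }\tp_\cM(x_i)=\tp_\cM(x_n)\text{ for all }i>n\}.
$$
Then $(w,w,\ldots)\in U_0\subseteq U_1\subseteq\cdots$.

\smallskip
\emph{Claim.} The projection $x\mapsto x_n$ is a bounded morphism from $\cN_n$ to $\cM$.
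\smallskip

The projection preserves the order. If $x\in U_n$, then $x$ and $x_n$ satisfy the same letters, because all $x_i$ with $i\geq n$ have the same type. Now let $x_n\mathrel{R}v$. For each $i>n$ we have $x_i\in G$ and, by Lemma~\ref{L:basic}(1), $\tp_\cM(x_i)=\tp_\cM(x_n)\subseteq\tp_\cM(v)$. So $x_i$ has a successor $y_i\in G$ with the same type as $v$. The sequence
$$
(x_0,\ldots,x_{n-1},v,y_{n+1},y_{n+2},\ldots)
$$
lies in $U_n$, is a successor of $x$, and projects to $v$. This proves the Claim.

By the Claim and Lemma~\ref{L:basic}(2), for every $x\in U_n$,
$$
\tp_{\cN_n}(x)=\tp_\cM(x_n)=\tp_\cM(x_{n+1})=\tp_{\cN_{n+1}}(x).
$$
That is, $\cN_n\preccurlyeq_\cL\cN_{n+1}$. For $\cN=\bigcup_{n\in\omega}\cN_n$, TUP therefore gives
\begin{equation}\label{E:types}
\tp_\cN(x)=\tp_\cM(x_n)\qquad\text{whenever }x\in U_n.
\end{equation}
In particular, $(w,w,\ldots)$ has type $\Gamma_0$ in $\cN$.

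To see that $\cN$ is saturated, let $x\in U_n$ and $\Delta\supseteq\tp_\cN(x)=\tp_\cM(x_{n+1})$. Since $x_{n+1}\in G$, it has a successor $v$ of type $\Delta$ in $\cM$. By the Claim for $n+1$, the sequence $x$ has a successor $y\in U_{n+1}$ with $y_{n+1}=v$. Then $\tp_\cN(y)=\Delta$ by \eqref{E:types}.
\end{proof}

\begin{proposition}\label{P:inclusion}
If $\Gamma_1,\Gamma_2$ are types and $\Gamma_1\cap IL(\Theta)\subseteq\Gamma_2$, then $\Gamma_1\subseteq\Gamma_2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:model}, take disjoint saturated models $\cM_1,\cM_2$ with worlds $w_1,w_2$ of types $\Gamma_1,\Gamma_2$. For $v$ in one of these models and $s$ in the other, put $v\mathrel{A}s$ iff every $IL(\Theta)$-formula true at $v$ is true at $s$. By invariance, it suffices to show that $A$ is an asimulation from $(\cM_1,w_1)$ to $(\cM_2,w_2)$. Both $w_1\mathrel{A}w_2$ and (atom) are immediate.

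For (back), let $v\in W_i$, $v\mathrel{A}s$ and $s\mathrel{R_j}t$. Put $\Gamma=\tp_{\cM_i}(v)$, and let $\Phi$ and $\Psi$ be the sets of $IL(\Theta)$-formulas that are, respectively, true and false at $t$. For finite $\Phi_0\subseteq\Phi$ and $\Psi_0\subseteq\Psi$, the formula $\bigwedge\Phi_0\to\bigvee\Psi_0$ is false at $s$, and hence at $v$. So some successor of $v$ satisfies $(\Phi_0,\Psi_0)$, and by Lemma~\ref{L:basic}(1) it satisfies $(\Gamma\cup\Phi_0,\Psi_0)$. By compactness, $(\Gamma\cup\Phi,\Psi)$ is satisfiable. In other words, there is a type $\Delta\supseteq\Gamma$ with $\Delta\cap IL(\Theta)=\Phi$. As $\cM_i$ is saturated, $v$ has a successor $u$ of type $\Delta$. Then $u\mathrel{A}t$ and $t\mathrel{A}u$.
\end{proof}

Theorem~\ref{T:main} now follows. Let $\phi\in L(\Theta)$. For each type $\Gamma$ containing $\phi$, the theory $(\Gamma\cap IL(\Theta),\{\phi\})$ is unsatisfiable by Proposition~\ref{P:inclusion}. By compactness, some finite conjunction $\gamma_\Gamma$ of members of $\Gamma\cap IL(\Theta)$ entails $\phi$. The theory
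$$
(\{\phi\},\{\gamma_\Gamma\mid\phi\in\Gamma\in C\})
$$
is unsatisfiable as well, since a world where $\phi$ is true satisfies $\gamma_\Gamma$ for its own type $\Gamma$. By compactness again, $\phi$ entails a finite, possibly empty, disjunction of formulas $\gamma_\Gamma$. Each disjunct entails $\phi$, so this disjunction is an $IL(\Theta)$-formula equivalent to $\phi$. As $\Theta$ and $\phi$ were arbitrary, $\cL\equiv\IL$.\qed

\section{Conclusion}\label{S:Concl}

The saturated models behind Theorem~\ref{T:main} can be obtained from one application of compactness and one explicitly defined chain. The argument never appeals to Occurrence. It also applies unchanged if all models are required to be partially ordered, because powers and subsets of partial orders are partial orders.

The definition of the sets $U_n$ makes no reference to a root or to the direction of the order. This suggests that the same chain could replace the two-way unravellings used for bi-intuitionistic logic in \cite{ob}. We have not carried this out here, nor have we examined whether the first-order proof of \cite{obz} can be shortened in a similar way.

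\begin{thebibliography}{99}

\bibitem{bo} G.~Badia and G.~Olkhovikov. A Lindstr\"om theorem for intuitionistic propositional logic. \emph{Notre Dame Journal of Formal Logic}, 61(1):11--30, 2020. Statement numbers refer to arXiv:1810.09744.

\bibitem{vanB} J.~van Benthem. A new modal Lindstr\"om theorem. \emph{Logica Universalis}, 1:125--138, 2007.

\bibitem{BdRV} P.~Blackburn, M.~de Rijke and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{das} L.~K.~Das. A Lindstr\"om theorem for Fitting's modal logic over a finite Heyting algebra. arXiv:2608.08755, 2026.

\bibitem{enqvist} S.~Enqvist. A general Lindstr\"om theorem for some normal modal logics. \emph{Logica Universalis}, 7:233--264, 2013.

\bibitem{kurto} N.~Kurtonina and M.~de Rijke. Simulating without negation. \emph{Journal of Logic and Computation}, 7:501--522, 1997.

\bibitem{lin} P.~Lindstr\"om. On extensions of elementary logic. \emph{Theoria}, 35:1--11, 1969.

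\bibitem{o} G.~Olkhovikov. Model-theoretic characterization of intuitionistic propositional formulas. \emph{Review of Symbolic Logic}, 6:348--365, 2013.

\bibitem{ob} G.~Olkhovikov and G.~Badia. Maximality of bi-intuitionistic propositional logic. arXiv:2104.03052, 2021.

\bibitem{obz} G.~Olkhovikov, G.~Badia and R.~Zoghifard. A Lindstr\"om theorem for intuitionistic first-order logic. \emph{Annals of Pure and Applied Logic}, 174(10):103346, 2023.

\bibitem{otto} M.~Otto. Invariance and expressiveness: modal variations. arXiv:2611.26244, 2026.

\bibitem{op} M.~Otto and R.~Piro. A Lindstr\"om characterisation of the guarded fragment and of modal logic with a global modality. In \emph{Advances in Modal Logic}, volume~7. College Publications, 2008.

\bibitem{rijke} M.~de Rijke. A Lindstr\"om theorem for modal logic. In \emph{Modal Logic and Process Algebra}. CSLI Publications, 1995.

\end{thebibliography}

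\end{document}
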